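# Nonlinear reheating in the bulk inflaton model: the 4-dimensional limit and its sharp error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study reheating in the bulk inflaton model with the full 5-dimensional Einstein-scalar equations, without expanding in the amplitude of the field or prescribing the motion of the brane. Let $\epsilon$ be the AdS radius in units of the shortest 4-dimensional time scale. We prove that, on any fixed time interval, every homogeneous expanding solution with non-negative bulk mass follows a standard 4-dimensional reheating history up to an error $O(\epsilon^{1/4})$. The dark radiation of that history is fixed by the initial data. If the initial dark component is negligible, the error is $O(\epsilon^2\ln\epsilon^{-1})$. We determine the term of this order in the inflaton equation and show that this rate cannot be improved.

## I. INTRODUCTION

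In the second Randall-Sundrum model [1], 4-dimensional gravity is recovered on a brane in an anti-de Sitter (AdS) bulk of curvature radius $\ell$. Himemoto and Sasaki showed that a scalar field in the bulk can drive inflation on such a brane [2]. The viability of this scenario depends on whether inflation and reheating proceed as they do in four dimensions.

The question was first addressed in perturbation theory. A bulk field of mass $m$ has a mode of mass $m/\sqrt2$ concentrated near a flat [3] or de Sitter [4] brane. Dissipation into brane matter was introduced in Ref. [5]. Himemoto and Tanaka [6] then located the poles of the Green's function with dissipation, and recovered the standard reheating equations at low energy. They treated the field on a fixed AdS background with a de Sitter brane, and noted that the corrections require a general Friedmann-Robertson-Walker (FRW) brane. Later work covered the escape of energy into dark radiation [7], couplings to the tension [8], the geometry at second order in the amplitude [9], and the rigorous theory of linear fields on fixed backgrounds [10].

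During reheating, however, the inflaton dominates the energy density and the brane is far from de Sitter. Kanno and Soda [11] derived nonlinear effective equations by a gradient expansion. These contain a dark radiation term and a "dark source" for the scalar field, which the expansion does not determine. Both were set to zero at lowest order by a regularity argument, and the remainder was not estimated. Related nonlinear systems have been evolved numerically [12]. We know of no proof that solutions of the nonlinear bulk inflaton model approach the 4-dimensional ones.

In this paper we give such a proof, for general bulk initial data and a general non-negative potential with bounded second derivative. We also find the leading correction on the dynamically determined FRW brane. The deep bulk may differ from AdS at order unity, and we never solve for it. Its influence is bounded through the monotonicity of the local mass, familiar from spherical collapse [13] and formulated for branes in Ref. [14]. We combine this with a modulated energy argument [15] and a multiplier of Morawetz type [16].

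Section II sets up the model. Section III derives the estimates, which lead to the two main results, Eqs. (3.27) and (3.30). Section IV discusses their scope.

## II. MODEL OF REHEATING WITH BACK REACTION

The bulk has cosmological constant $-6/\ell^2$ and a minimally coupled scalar $\phi$ with smooth potential $V$. The $Z_2$-symmetric brane has tension $6/(\kappa_5^2\ell)$. It carries matter of density $\rho\ge0$ and pressure $w\rho$, with constant $|w|\le1$. As in Refs. [5,6], dissipation is described by the boundary condition $n^a\partial_a\phi=\frac12\Gamma\ell\dot\phi$, where $n^a$ points into the bulk and $\Gamma\ge0$. We use the variables

$$
\varphi=\frac{\kappa_5\phi}{\sqrt6},\qquad U=\frac{\kappa_5^2V}{6},\qquad \varrho=\frac{\kappa_4^2\rho}{3},\qquad \kappa_4^2=\frac{\kappa_5^2}{\ell}.
$$

For a homogeneous, isotropic and spatially flat universe we write

$$
ds^2=-e^{2\beta}f\,dt^2+\frac{dr^2}{f}+r^2d\mathbf X^2,\qquad f=\frac{r^2}{\ell^2}-\frac{\mu}{r^2},\qquad c=e^\beta f,
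$$

where $\mu(t,r)$ is the local mass [14]. The field equations are

$$
\varphi_t=c\pi,\qquad (r^3\pi)_t=(r^3c\varphi_r)_r-r^3e^\beta U',\tag{2.1}
$$

$$
\beta_r=2r(\pi^2+\varphi_r^2),\qquad \mu_r=2r^3f(\pi^2+\varphi_r^2)+4r^3U,\qquad \mu_t=4r^3fc\,\pi\varphi_r .\tag{2.2}
$$

They imply $(r^2c)_r=4r^3e^\beta(\ell^{-2}-U)$. Along the null rays $dr/dt=\pm c$ they give

$$
\pm\frac{d\mu}{dt}=2r^3fc\,(\varphi_r\pm\pi)^2+4r^3c\,U.\tag{2.3}
$$

The brane lies at $r=a(t)$, with $a(0)=1$, and $t$ is normalized to be its proper time. A subscript $b$ denotes a value on the brane. With $H=\dot a/a$ and $E=\mu_b/a^4$, the junction conditions read $c_b=a(1+\ell^2\varrho/2)/\ell$ and

$$
H^2=\varrho+\tfrac14\ell^2\varrho^2+E,\qquad \dot\varrho+3(1+w)H\varrho=2\Gamma\dot\varphi_b^2,\tag{2.4}
$$

$$
(c\varphi_r+\dot a\pi)_b=-\tfrac12\Gamma\ell\,\dot\varphi_b,\qquad \dot\varphi_b=(c\pi+\dot a\varphi_r)_b.\tag{2.5}
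$$

Differentiating the Friedmann equation with the help of Eq. (2.2), we obtain

$$
\dot H=-\tfrac32(1+w)\left(1+\tfrac12\ell^2\varrho\right)\varrho-2(E-U_b)-\left(1+\tfrac14\Gamma^2\ell^2\right)\dot\varphi_b^2.\tag{2.6}
$$

We call a solution on $r_0<r\le a(t)$, $0\le t\le T$, *regular* if $\pi$ and $\varphi_r$ are locally Lipschitz, $H>0$, and

$$
r_0^4/\ell^2\le\mu<r^4/\ell^2.\tag{2.7}
$$

For $r_0=0$ this says that the mass is non-negative and $f>0$. The case $r_0>0$ describes the exterior of a bulk black hole. Section III G shows that Eq. (2.7) only has to be imposed at $t=0$.

The 4-dimensional model for comparison is

$$
\begin{aligned}
&\ddot{\bar\varphi}+(3\bar H+\Gamma)\dot{\bar\varphi}+\tfrac12U'(\bar\varphi)=0,\qquad
\dot{\bar\varrho}+3(1+w)\bar H\bar\varrho=2\Gamma\dot{\bar\varphi}^2,\\
&\dot{\bar H}=-2\bar H^2+\tfrac12(1-3w)\bar\varrho+2U(\bar\varphi)-\dot{\bar\varphi}^2,\qquad \dot{\bar a}=\bar H\bar a .
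\end{aligned}\tag{2.8}
$$

Its first integral is the Friedmann equation $\bar H^2=\bar\varrho+\dot{\bar\varphi}^2+U(\bar\varphi)+\mathrm{const}/\bar a^4$. This is standard reheating, with dark radiation, for $\Phi=\sqrt\ell\,\phi$ and $V_{\rm eff}=\ell V/2$.

## III. NONLINEAR BULK SCALAR DYNAMICS WITH DISSIPATION

We consider regular solutions for which, with some mass scale $M$,

$$
U\ge0,\qquad |U''|\le M^2,\qquad \Gamma\le M,\qquad H(0)\le M,\qquad \epsilon\equiv M\ell\ll1.\tag{3.1}
$$

We set $M=1$ and $L=\ln(1/\epsilon)$. The time $T$ is arbitrary but fixed, and $\epsilon$ is smaller than a threshold depending only on $T$. Constants denoted by $C$ or implied by $O(\cdot)$ depend only on $T$ unless stated otherwise.

We write $h=O_w(\gamma)$ if $|\int_0^th\,dt'|\le C\gamma$ for all $t\le T$. By integration by parts, this property survives multiplication by a function whose supremum and total variation are $O(1)$.

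### A. Initial value problem

Introduce $x=r/a\in(x_0,1]$, where $x_0=r_0/a$, and put

$$
(\pi,\varphi_r)=\frac{\epsilon\,(p,q)}{ax^2},\qquad \mu=a^4\nu,\qquad e^\beta=\frac{\epsilon\alpha}{a},\qquad F=1-\frac{\epsilon^2\nu}{x^4},\qquad N=\alpha F.
$$

With time derivatives taken at fixed $x$, the equations become

$$
\varphi_x=\epsilon q/x^2,\qquad \varphi_t=Np+\epsilon Hq/x,\tag{3.2}
$$

$$
x(p_t+3Hp)=J_x-\alpha x^3U',\qquad J\equiv x^3Nq/\epsilon+Hx^2p,\tag{3.3}
$$

$$
\nu_x=2xF(p^2+q^2)+4x^3U,\qquad (\ln\alpha)_x=\frac{2\epsilon^2(p^2+q^2)}{x^3},\qquad xN_x=4\alpha(1-F-\epsilon^2U).\tag{3.4}
$$

On the brane, $\nu=E$, $N=1+\epsilon^2\varrho/2$ and $J=-\Gamma\dot\varphi_b/2$.

We define the mean velocity of the field and the dark energy density by

$$
\Pi=2\int_{x_0}^1xFp\,dx,\qquad \mathcal D=H^2-\varrho-\Pi^2-U_b.\tag{3.5}
$$

Their initial values can be read off from the data. We first show that $\mathcal D$ controls all bulk excitations.

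Suppose that $H\le2$ on an initial interval, so that $E,\varrho\le4$. Put $y=(8\epsilon^2)^{1/4}$. Since $0\le\nu\le E$, we have $x_0<y$, and $F\ge1/2$ on $[y,1]$. Let

$$
Y=\nu(x_0)+2\int_{x_0}^1xF\left[(p-\Pi)^2+q^2\right]dx+4\int_{x_0}^yx^3U\,dx .
$$

Integrating $\nu_x$ and using $2\int xF\,dx\le1$ gives

$$
E\ge Y+\Pi^2+4\int_y^1x^3U\,dx.\tag{3.6}
$$

In particular $Y,\Pi^2\le4$. The Schwarz inequality applied to Eq. (3.2) gives

$$
|\varphi(x)-\varphi_b|\le\frac{\epsilon}{2x^2}\left(\int_x^1sq^2ds\right)^{1/2}.\tag{3.7}
$$

On $[y,1]$ this is at most $\epsilon\sqrt Y/(2x^2)\le1$.

The conditions (3.1) imply $U'^2\le2U$, so $\sqrt U$ is Lipschitz. By Eq. (3.6), $U\le C$ at some point of $[y,1]$. Hence $U$ and $U'$ are bounded on that whole interval, and

$$
4\int_y^1x^3U\,dx=U_b+O(\epsilon^2+\epsilon\sqrt Y).
$$

Inserting this into Eq. (3.6), we find

$$
0\le Y\le2(E-\Pi^2-U_b)+C\epsilon^2\le2\mathcal D+C\epsilon^2,\qquad \nu(x)\le C(Y+x^2).\tag{3.8}
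$$

The last bound follows by integrating $\nu_x$ with $p^2\le2(p-\Pi)^2+2\Pi^2$.

Thus $E-U_b\ge-C\epsilon^2$, and Eq. (2.6) gives $\dot H+\dot\varphi_b^2\le C\epsilon^2$. By continuity $H<2$ on all of $[0,T]$, and

$$
1\le a\le C,\qquad \int_0^T\left(\dot\varphi_b^2+|\dot H|\right)dt\le C.\tag{3.9}
$$

Moreover, $\alpha$ increases with $x$ and $\alpha_b=1+O(\epsilon^2)$. Hence $e^\beta\le2\epsilon$ everywhere.

### B. The region near the brane

Define

$$
\Delta=\max\Big\{\epsilon^2L,\ \sup_{[0,T]}\mathcal D\Big\}\le4,\qquad \theta=\epsilon^{1/4}\Delta^{7/8},\qquad \eta=\theta+\epsilon\sqrt{\Delta L},
$$

and let $g(x)=\epsilon^2(\Delta x^{-4}+x^{-2})$. Equation (3.8) gives $Y\le C\Delta$ and $1-F\le Cg$.

For $x\ge\xi_0\equiv K(\epsilon^2\Delta)^{1/4}$ we have $g\le2/K^2$. For large $K$ it follows that $\xi_0>x_0$ and that $F\ge1/2$ on $[\xi_0,1]$. The integral of $x[(p-\Pi)^2+q^2]$ over this interval is then $O(\Delta)$. Equations (3.7) and (3.4) give there

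$$
|\varphi-\varphi_b|\le\frac{C\epsilon\sqrt\Delta}{x^2},\qquad U+|U'|\le C,\qquad |\alpha-1|+|N-1|+|xN_x|\le Cg.\tag{3.10}
$$

These constants do not grow with $K$. We fix $K\ge8$ so large that $N\ge1/2$ as well.

Since $\xi_0^2\le C\Delta$, the integral of $x(p^2+q^2)$ over $[0,T]\times[\xi_0,2\xi_0]$ is $O(\Delta)$. We can therefore choose a constant $\xi\in[\xi_0,2\xi_0]$ such that

$$
\xi^2\int_0^T(p^2+q^2)\big|_{x=\xi}\,dt\le C\Delta.\tag{3.11}
$$

We will repeatedly use the elementary relations

$$
8\epsilon\le\xi\le C\sqrt\Delta,\qquad \xi^2\asymp\epsilon\sqrt\Delta,\qquad g\le C\xi^2/x^2\ \ (x\ge\xi),\qquad \xi\sqrt\Delta+\epsilon\Delta L\le C\theta.\tag{3.12}
$$

From now on, $x$ integrals without limits run over $[\xi,1]$, and $\|h\|^2=\int xh^2dx$. Put

$$
P=\frac{2}{1-\xi^2}\int xp\,dx,\qquad u=p-P.
$$

Then $|P|\le C$ and $\|u\|\le\|p-\Pi\|$. Since $\|g\|\le C\xi$, we have

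$$
\|u\|+\|q\|\le C\sqrt\Delta,\qquad \int(|u|+|q|)\,dx\le C\sqrt{\Delta L},\qquad \int xg|p|\,dx\le C(\xi\sqrt\Delta+\epsilon^2L).\tag{3.13}
$$

The region $x<\xi$ contributes at most $\xi\sqrt{\nu(\xi)}\le C\xi\sqrt\Delta$ to $\Pi$. Together with Eq. (3.13), this gives

$$
P-\Pi=O(\eta).\tag{3.14}
$$

### C. Exchange with the deep bulk

By Eq. (3.10), $2\int\alpha x^3U'dx=\frac12U'(\varphi_b)+O(\theta)$. Integrating Eq. (3.3) therefore gives

$$
(1-\xi^2)(\dot P+3HP)+\Gamma\dot\varphi_b+\tfrac12U'(\varphi_b)=-2J(\xi)+O(\theta).\tag{3.15}
$$

The flux $J(\xi)$ plays the role of the dark source of Ref. [11]. Equation (3.11) gives $\int_0^TJ(\xi)^2dt\le C\xi^4\Delta/\epsilon^2\le C$, and hence

$$
\int_0^T|\dot P|\,dt\le C.\tag{3.16}
$$

The time integral of the flux is much smaller than this bound suggests, as we now show.

The curve $r=\xi a(t)$ is timelike, because $\epsilon H<N\xi$. Fix $t_1\le T$. Draw the ingoing null ray $R_-(t)$ forward from the point of this curve at $t=0$, and the outgoing null ray $R_+(t)$ backward from its point at $t_1$. By Eq. (2.7),

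$$
c\le\frac{2(r^4-r_0^4)}{\epsilon r^2},\tag{3.17}
$$

so neither ray reaches $r_0$ in finite time. The rays therefore cross and form a triangle with the curve. Its inner edge is $R=\max(R_+,R_-)$.

Integrating the second of Eqs. (2.1) over the triangle, we obtain

$$
\epsilon\int_0^{t_1}a^3J(\xi)\,dt=\int_0^{t_1}\left[r^3c\,(\varphi_r\pm\pi)\right]_{r=R}dt+\iint r^3e^\beta U'\,dr\,dt,
$$

where the sign is that of the ray. In the triangle, $0\le\mu\le C\Delta$. Equation (2.3) thus bounds $\int r^3fc(\varphi_r\pm\pi)^2dt$ by $C\Delta$ on each ray. By the Schwarz inequality, the first term on the right is at most

$$
C\sqrt\Delta\left(\int_0^{t_1}R^3e^\beta dt\right)^{1/2}\le C\sqrt{\epsilon\,\xi^3\Delta}\le C\epsilon\theta .
$$

For the second term we use $U'^2\le2U$ and $4\int_{x_0}^\xi x^3U\,dx\le\nu(\xi)$. It is at most $C\epsilon\xi^2\sqrt\Delta\le C\epsilon\theta$.

Hence $J(\xi)=O_w(\theta)$. No lower bound on $F$ was needed inside the triangle, so the estimate holds however close the deep bulk comes to forming a horizon. Equation (3.15) becomes

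$$
\dot P+3HP+\Gamma\dot\varphi_b+\tfrac12U'(\varphi_b)=O_w(\theta).\tag{3.18}
$$

### D. Velocity of the field on the brane

The heating rate involves $\dot\varphi_b^2$ rather than $P^2$. Bulk waves can make these quantities very different at a given instant, so we need to bound the difference in the mean square. Define

$$
v=(N-1)p+\frac{\epsilon Hq}{x},\qquad j=x^3Nq+\epsilon Hx^2u,\qquad \chi=\dot P+HP+3Hu+\alpha x^2U',
$$

$$
\zeta=-\int_\xi^xsu\,ds,\qquad \Sigma=j(\xi)+\epsilon\int_\xi^xs\chi\,ds .
$$

The function $\zeta$ vanishes at both $x=\xi$ and $x=1$, and $|\zeta|\le Cx\sqrt\Delta$. Equations (3.2) and (3.3) give

$$
\epsilon q_t=x^2(u+v)_x,\qquad \epsilon xu_t=j_x-\epsilon x\chi,\qquad \epsilon\zeta_t=\Sigma-j.\tag{3.19}
$$

Consider

$$
Z=\epsilon\int\left(xu+\frac{3\zeta}{2x}\right)q\,dx,
$$

which satisfies $|Z|\le C\epsilon\Delta\sqrt L\le C\theta$. We differentiate $Z$ using Eq. (3.19) and integrate by parts. The terms $x^2Nq^2$ cancel, and $-\int\zeta u\,dx=\frac12\int\zeta^2x^{-2}dx$. The result is

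$$
\dot Z=\left[\tfrac12x^3N(u^2+q^2)+\epsilon Hx^2uq\right]_\xi^1+\frac34\int\frac{\zeta^2}{x^2}dx+\mathcal R,\tag{3.20}
$$

$$
\begin{aligned}
\mathcal R=\int\Big\{&\tfrac32x^2(1-N)u^2+x^3N_x\left[\tfrac12(u^2+q^2)+Pu\right]-\tfrac52\epsilon Hxuq\\
&+\tfrac32(x^2u-\zeta)v-\epsilon xq\chi+\frac{3q}{2x}\Sigma\Big\}\,dx .
\end{aligned}
$$

We estimate the terms with Eqs. (3.10)–(3.13).

1. Since $xg\le C\xi$, the terms $x^2(1-N)u^2$, $x^3N_x(u^2+q^2)$ and $\epsilon Hxuq$ contribute $O(\xi\Delta)$. So does the part of $x^2uv$ that is quadratic in $(u,q)$.
2. The term $x^3N_xPu$ and the rest of $x^2uv$ are bounded by $C\int x^2g|u|\,dx\le C\xi^2\sqrt{\Delta L}$.
3. We have $\int|\zeta v|\,dx\le C\sqrt\Delta\int x|v|\,dx\le C(\xi\Delta+\epsilon\Delta\sqrt L)$.
4. Since $|\chi-3Hu|\le C(1+|\dot P|)$, the two terms containing $\chi$ are at most $C\epsilon\sqrt\Delta\,(1+|\dot P|)+C\epsilon\Delta\sqrt L$.
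5. We have $\int|q|x^{-1}dx\le C\sqrt\Delta/\xi$ and $|j(\xi)|\le C\xi^3(|u|+|q|)_{x=\xi}$. By Eq. (3.11), the term containing $j(\xi)$ has time integral $O(\xi\Delta)$. The same holds for the boundary term at $\xi$ in Eq. (3.20).

By Eqs. (3.12) and (3.16), each of these contributions has time integral $O(\theta)$.

The $\zeta^2$ term in Eq. (3.20) is non-negative, and the boundary term at $x=1$ is at least $(u_b^2+q_b^2)/4$. Hence $\int_0^T(u_b^2+q_b^2)dt\le C\theta$. Since $\dot\varphi_b-P=u_b+v_b$ and $N_b-1=O(\epsilon^2)$, we arrive at

$$
\int_0^T(\dot\varphi_b-P)^2dt\le C\theta.\tag{3.21}
$$

### E. Effective 4-dimensional description

Let $S=\epsilon\int q\,dx$, so that $|S|\le C\epsilon\sqrt{\Delta L}$. An integration by parts gives

$$
2\int x\varphi\,dx=(1-\xi^2)\varphi_b-S+\xi^2[\varphi_b-\varphi(\xi)].
$$

The last term is $O(\theta)$ by Eq. (3.10). By Eq. (3.2), the time derivative of the left side is $(1-\xi^2)P+2HS+2\int x(N-1)p\,dx$. Therefore

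$$
\dot\varphi_b-P=\dot S+2HS+2\int x(N-1)p\,dx+O_w(\theta).\tag{3.22}
$$

With Eq. (3.13), this gives $\dot\varphi_b-P=O_w(\eta)$. Using also Eqs. (3.16) and (3.21), we get

$$
\dot\varphi_b^2-P^2=(\dot\varphi_b-P)^2+2P(\dot\varphi_b-P)=O_w(\eta).\tag{3.23}
$$

Eliminating $E$ from Eq. (2.6) yields

$$
\dot H=-2H^2+\tfrac12(1-3w)\varrho+2U_b-\dot\varphi_b^2-\tfrac14\epsilon^2\left[(1+3w)\varrho^2+\Gamma^2\dot\varphi_b^2\right].\tag{3.24}
$$

Equations (2.4), (3.18) and (3.22)–(3.24) now show that $(a,H,\varrho,\varphi_b,P)$ satisfies the first-order form of Eq. (2.8), with residuals $O_w(\eta)$.

Take the solution of Eq. (2.8) with initial data

$$
(\bar a,\bar H,\bar\varrho,\bar\varphi,\dot{\bar\varphi})=(a,H,\varrho,\varphi_b,\Pi)\qquad\text{at }t=0.\tag{3.25}
$$

The vector field of Eq. (2.8) has a Lipschitz constant $O(1)$ within unit distance of the 5-dimensional trajectory, and $\eta\le C\epsilon^{1/4}$ is small. Gronwall's inequality and Eq. (3.14) show that the 4-dimensional solution exists on $[0,T]$ and stays within $C\eta$ of that trajectory.

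The first integral of Eq. (2.8) then gives $\mathcal D=\mathcal D(0)/\bar a^4+O(\eta)$. With

$$
\delta=\max\{\mathcal D(0),\ \epsilon^2L\}\le1,\tag{3.26}
$$

we obtain

$$
\Delta\le C\delta+C\epsilon^{1/4}\Delta^{7/8}+C\epsilon\sqrt{\Delta L}.
$$

By Young's inequality, the last two terms together are at most $\Delta/2+C\epsilon^2L$. Hence $\Delta\le C\delta$, and we have proved the following.

**Result 1.** *Under the conditions (3.1), every regular solution and its 4-dimensional counterpart (3.25) satisfy*

$$
\begin{aligned}
\sup_{[0,T]}\Big(&|a-\bar a|+|H-\bar H|+|\varrho-\bar\varrho|+|\varphi_b-\bar\varphi|+|\Pi-\dot{\bar\varphi}|+|\mathcal D-\mathcal D(0)\bar a^{-4}|\Big)\\
&+\int_0^T(\dot\varphi_b-\dot{\bar\varphi})^2dt\ \le\ C\left(\epsilon^{1/4}\delta^{7/8}+\epsilon\sqrt{\delta L}\right).
\end{aligned}\tag{3.27}
$$

*The right side is $O(\epsilon^{1/4})$ for all data, and $O(\epsilon^2L)$ if $\mathcal D(0)=O(\epsilon^2L)$.*

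### F. Leading correction

Put $\lambda=\epsilon^2L$ and assume $\mathcal D(0)\le C_0\lambda$. Constants may now depend on $C_0$. We have $\Delta\asymp\lambda$, $\xi\asymp\epsilon L^{1/4}$ and $\theta\asymp\epsilon^2L^{7/8}$, so that

$$
\epsilon^2\ln(1/\xi)=\lambda+O(\theta).
$$

Since $\theta\ll\lambda$, the terms of order $\lambda$ can be extracted from Eqs. (3.18) and (3.22). There are two of them.

The first comes from the back reaction on the metric. Inserting $p=P+u$ into Eq. (3.4), we find on $[\xi,1]$

$$
\nu=P^2x^2+O(\Delta+x\sqrt\Delta+x^4),\qquad
\ln\alpha=-\frac{\epsilon^2P^2}{x^2}+O(g_1),
$$

where $g_1=\epsilon^2(\Delta x^{-4}+\sqrt\Delta\,x^{-3}+1)$. Because $g^2\le Cg_1$, it follows that $N-1=-2\epsilon^2P^2/x^2+O(g_1)$. Both $\int xg_1dx$ and $\int xg|u|\,dx$ are $O(\theta)$. Therefore

$$
2\int x(N-1)p\,dx=-4\lambda P^3+O(\theta).\tag{3.28}
$$

The second comes from $S$. Multiply the relation $j=\Sigma-\epsilon\zeta_t$ by $\epsilon/x^3$ and integrate over $x$. The left side gives $S+O(\epsilon\sqrt\Delta)$. On the right side:

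- The term $j(\xi)$ gives $O_w(\epsilon\sqrt\Delta)$, by Eq. (3.11).
- The term $\zeta_t$ and the part $3Hu$ of $\chi$ give $O_w(\epsilon^2\sqrt\Delta/\xi)$.
- The part $\alpha x^2U'$ of $\chi$ gives $O(\epsilon^2)$.
- The remaining part is $\epsilon^2(\dot P+HP)\int(x^2-\xi^2)/(2x^3)\,dx$.

Using Eq. (3.16), we obtain

$$
S=\tfrac12\lambda(\dot P+HP)+O_w(\theta).\tag{3.29}
$$

Now let $h(t)$ be smooth with compact support in $(0,T)$, and define

$$
I[h]=\int h\left[\ddot\varphi_b+(3H+\Gamma)\dot\varphi_b+\tfrac12U'(\varphi_b)\right]dt .
$$

Put $h_1=-\dot h+3Hh$ and $h_2=-\dot h_1+2Hh_1$. Subtracting Eq. (3.18), and then using Eqs. (3.22) and (3.28), we have

$$
I[h]=\int h_1(\dot\varphi_b-P)\,dt+O(\theta)=\int\left(h_2S-4\lambda h_1P^3\right)dt+O(\theta).
$$

Equations (3.24) and (3.27) imply $\int|\dot H-\dot{\bar H}|\,dt\le C\sqrt\lambda$. Since $S=O(\lambda)$, we may replace $H$ by $\bar H$ in $h_1$ and $h_2$ at a cost $O(\lambda^{3/2})$. The new $h_2$ has a bounded derivative, so Eq. (3.29) can be inserted. We then integrate the $\dot P$ term by parts and replace $(P,H)$ by $(\dot{\bar\varphi},\bar H)$, at a cost $O(\lambda^2)$. Moving the derivatives off $h$ gives the second result.

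**Result 2.** *If, in addition, $\mathcal D(0)\le C_0\epsilon^2L$, then*

$$
I[h]=\tfrac12\epsilon^2L\int h\,\mathcal A\,dt+O(\epsilon^2L^{7/8}),\tag{3.30}
$$

*where the constant depends on $T$, $C_0$ and $h$, and*

$$
\mathcal A=(\partial_t+3\bar H)\left[(\partial_t+2\bar H)(\partial_t+\bar H)\dot{\bar\varphi}-8\dot{\bar\varphi}^3\right].
$$

This shows that the rate $\epsilon^2L$ in Result 1 is optimal. The functional $I[h]$ vanishes on the 4-dimensional solution. Integration by parts and Eq. (3.9) therefore give

$$
|I[h]|\le C\sup\left(|\varphi_b-\bar\varphi|+|H-\bar H|\right).
$$

Consider a field that is initially uniform and at rest: $\varphi=\varphi_0$, $\pi=0$, $\mu=U(\varphi_0)r^4$, with fixed $\varphi_0$ and $\varrho(0)=\varrho_0>0$. Then $\mathcal D(0)=\epsilon^2\varrho_0^2/4$. As $\epsilon\to0$, Eq. (2.8) gives

$$
\mathcal A(0)\to-\tfrac12U'\left[2H^2+\Gamma^2+3(1+w)\varrho_0-\tfrac12U''\right]_{t=0}.
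$$

Unless this number vanishes, we can choose $h\ge0$ supported near $t=0$ so that $\int h\mathcal A\,dt$ stays away from zero. The error is then at least a positive constant times $\epsilon^2L$.

### G. Existence of the solutions

The results above hold for any regular solution. It remains to check that such solutions exist up to time $T$. Take locally Lipschitz data $\pi,\varphi_r$ with $\varrho(0)>0$, obeying the constraints, the junction conditions, and Eqs. (2.7) and (3.1).

In terms of $\psi_\pm=\pi\pm\varphi_r$ and the $(t,r)$ coordinates, Eqs. (2.1) and (2.5) become

$$
(\partial_t\mp c\,\partial_r)\psi_\pm=\pm c_r\psi_\pm+\frac{3c}{2r}(\psi_+-\psi_-)-e^\beta U',\qquad
\psi_{+b}=\frac{2-\Gamma\ell}{2+\Gamma\ell}\,\frac{c_b-\dot a}{c_b+\dot a}\,\psi_{-b}.\tag{3.31}
$$

We work to the right of a curve $\dot R=3(R^4-r_0^4)/(\epsilon R^2)$. By Eq. (3.17) this curve is spacelike, so it needs no boundary condition. These regions exhaust the bulk as $R(0)\to r_0$.

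Local existence follows from the standard iteration along characteristics [17]. Given $\psi_\pm$, the brane equations and radial integration determine $\varphi$, $\beta$, $c$ and $c_r$. These depend on $\psi_\pm$ in a Lipschitz manner in the supremum norm. For a short time, solving Eq. (3.31) is therefore a contraction in that norm on a bounded set of Lipschitz functions.

The remaining equations propagate. Both $\varphi_t-c\pi$ and $e^\beta(\mu_t-4r^3fc\pi\varphi_r)$ are independent of $r$, and they vanish on the brane by Eqs. (2.5) and (2.6).

The local solution cannot break down, for the following reasons.

1. Equation (2.3) carries $\mu\ge r_0^4/\ell^2$ along outgoing rays. Hence $H^2\ge\varrho>0$.
2. The bound $H<2$ of Sec. III A needs only $\nu\ge0$ and the interval $[y,1]$. Our region contains this interval when $R(0)$ is close to $r_0$. Thus $\mu$, $e^\beta$ and $c$ are bounded.
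3. Along outgoing rays $d\varphi/dt=c\psi_+$. Equation (2.3) and the Schwarz inequality bound $\varphi$, and hence $c_r$.
4. Equation (3.31) is then linear with bounded coefficients, and $|\psi_{+b}|\le|\psi_{-b}|$. So $\psi_\pm$ stay bounded.
5. Since $\partial_t\ln f=-4rc\pi\varphi_r$ and $F_b\ge1/2$, the function $f$ stays positive. Also $c_{rr}$ is bounded, and the same linear argument bounds the first derivatives of $\psi_\pm$.

The solution therefore continues to time $T$ and is regular.

## IV. SUMMARY AND DISCUSSION

We have proved that the homogeneous bulk inflaton model reduces to standard 4-dimensional reheating at low energy, with the gravitational back reaction fully included. The statement covers the field, the expansion rate and the heating of matter together, and it allows a dark component comparable to the total energy density. If that component is initially negligible, the dark radiation generated up to time $T$ is at most of order $(M\ell)^2\ln(1/M\ell)$ in units of $M^2/\kappa_4^2$.

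For $\Phi=\sqrt\ell\,\phi_b$, Result 2 states that, in the time-averaged sense of Eq. (3.30),

$$
\ddot\Phi+(3H+\Gamma)\dot\Phi+\frac{dV_{\rm eff}}{d\Phi}\simeq\frac{\ell^2}{2}\ln\!\left(\frac1{M\ell}\right)\frac{1}{a^4}\,\partial_\tau\!\left[\partial_\tau^3\Phi-\frac43\kappa_4^2(\partial_\tau\Phi)^3\right].
$$

Here $\tau$ is conformal time, and the right side is evaluated on the 4-dimensional solution. The correction thus exceeds the order $H^2\ell^2$ or $m^2\ell^2$ quoted in Ref. [6] by a logarithm. Its cubic term is absent for a test field.

The right side is proportional to the variation of $\int[(\partial_\tau^2\Phi)^2+\frac23\kappa_4^2(\partial_\tau\Phi)^4]d\tau$. This is the homogeneous form of the dilaton-dependent conformal anomaly [18], which also appears in the formal expansion of Ref. [11]. The structure is therefore the one expected from holography. What we have added is a proof that it governs actual solutions, with a remainder that is strictly smaller.

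Our constants grow with $MT$. The results cover any fixed number of decay times as $M\ell\to0$ at fixed $\Gamma/M$, but we have not proved estimates uniform in time. Some restriction on $\Gamma$ is necessary for standard reheating, since escape into the bulk competes with it once $\Gamma\lesssim m^3\ell^2$ [3,7]. We also do not know whether the exponent $1/4$ for general data is optimal. Inhomogeneous perturbations and the regime $M\ell\gtrsim1$ lie outside the present analysis.
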